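\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
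\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\angles}[1]{\langle #1\rangle}

\begin{document}

\title{Lifting vector bundles from tropical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10, 05B35, 14F06}
\keywords{tropical scheme, tropical ideal, vector bundle, valuated matroid, realizability, foundation of a matroid}

\begin{abstract}
We study the tropicalization of a vector bundle with an indecomposable presentation on a subvariety $X$ of a torus, where $X$ is not a translate of a subtorus. We prove that (1) every tropical module with the same underlying matroid as such a tropicalization lifts to a vector bundle over a valued field, in an essentially unique way, (2) the underlying matroid alone determines both $X$ and the bundle, up to an isomorphism of fields and a translation, and (3) the foundation of each connected component of this matroid is a field. There is no restriction on the dimension, the rank or the characteristic. In particular, a tropical ideal with the underlying matroid of such a variety is always realizable.
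\end{abstract}

\maketitle

\section{Introduction}

Tropicalization replaces an algebraic variety over a valued field by a combinatorial object. Two questions have accompanied it from the start: which tropical objects can be lifted to algebraic ones, and how much of an algebraic object survives in its tropicalization?

Tropical scheme theory gives a precise setting for both questions. J.~Giansiracusa and N.~Giansiracusa \cite{GG16} attached to an ideal $I$ a scheme over the tropical semifield $\T$, and showed that it retains the Hilbert polynomial. D.~Maclagan and F.~Rinc\'on \cite{MR20} proved that it also retains the multiplicities of the tropical variety, and that it is equivalent to a tower of valuated matroids on the monomials. They axiomatized these towers as \emph{tropical ideals} \cite{MR18,MR22}. Not every tropical ideal can be lifted \cite{MR18,FGGM}. Information can also be lost. R.~Silversmith \cite{Sil} showed that for points on $\mathbb{P}^1$ the underlying matroids record only which Schur polynomials vanish, and N.~Laikin \cite{Lai} found schemes of length four with equal tropicalizations and different graded Betti numbers.

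With a scheme-theoretic Riemann--Roch theorem in view, J.~Jun, K.~Mincheva and J.~Tolliver \cite{JMT} introduced vector bundles on tropical schemes, and constructed a lifting map for line bundles in the affine case. They also proved that locally free sheaves on an irreducible tropical scheme are sums of line bundles, so these sheaves miss most of the classical theory. B.~Khan and D.~Maclagan \cite{KhM} therefore tropicalize a \emph{presentation} of a toric vector bundle; see also the work of K.~Kaveh and C.~Manon \cite{KaM}. The lifting problem for the resulting objects contains the realizability problem for valuated matroids. Realizability of the underlying matroid is far from sufficient there, as already the uniform matroids carry non-realizable valuations \cite{Spe}.

In this paper we show that this second obstruction disappears as soon as the base is not toric. Let $K$ be an algebraically closed field, let $\Gamma\simeq\Z^n$ be the group of Laurent monomials, and let $X\subseteq\Spec K[\Gamma]$ be an integral closed subvariety. We call $X$ \emph{toric} if it is a translate of a subtorus. A \emph{labelled module} on $X$ is a torsion-free $K[X]$-module $E=K[\Gamma]^r/N$ with chosen nonzero generators, for example a vector bundle with generating sections. It is \emph{indecomposable} if $N$ does not split along a partition of the generators. This is automatic for $E=K[X]$, and can always be arranged by adding generators. The linear dependences among the monomial multiples of the generators form a matroid $M(N)$. A \emph{twist} is a rescaling of the variables and of the generators. \emph{Tropical modules} are the analogues of tropical ideals in $\T[\Gamma]^r$ (Definition \ref{def:tropmod}).

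In the four theorems below, $X$ is not toric and $E=K[\Gamma]^r/N$ is an indecomposable labelled module on $X$. Our main result is the following.

\begin{thma}[Theorem \ref{thm:lift}]
Every tropical module with underlying matroid $M(N)$ is the tropicalization of a labelled module $E'$ on a variety over a valued field, and $E'$ is a vector bundle if $E$ is. Any two lifts differ, over a common valued extension, by a twist by units of the valuation ring.
\end{thma}

For $r=1$, this says that if the base change of a tropical ideal to the Boolean semifield comes from a non-toric variety, then the tropical ideal itself comes from a variety. The valued field is not given in advance. It is built from the tropical data, and the field underlying it is already visible in the matroid.

\begin{thmb}[Theorem \ref{thm:reconstruct}]
There are a finitely generated subfield $k\subseteq K$ and a submodule $N_k\subseteq k[\Gamma]^r$ with the following property. For any algebraically closed field $K'$, the submodules of $K'[\Gamma]^r$ with matroid $M(N)$ are exactly the twists of the modules $N_k\otimes_{k,\sigma}K'$, where $\sigma:k\to K'$ is an embedding. The submodule determines $\sigma$.
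\end{thmb}

Consequently one tropicalization, in finitely many variables, determines $X$ as an abstract scheme over a fixed ground field, and with it the Picard group and the category of vector bundles. In the projective case it determines every dimension $h^i(X,\mathcal{E}(d))$ which enters the Riemann--Roch formula for the bundle $\mathcal{E}$. In contrast with \cite{Lai}, the graded Betti numbers of a prime ideal are tropical invariants (Corollary \ref{cor:projective}). All of this applies to complex curves with the trivial valuation. For instance, the supports of the multiples of $1+x+y+\lambda xy$, where $\lambda\neq0,1$, determine the minimal polynomial of $\lambda$ over $\Q$.

In \S\ref{sec:rep} we treat fields and $\T$ together, using the pastures of M.~Baker and O.~Lorscheid \cite{BL21,BL20}. In their language, the next theorem says that each component of $M(N)$ has foundation $k$.

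\begin{thmc}[Corollary \ref{cor:minors} and Theorem \ref{thm:foundation}]
Let $C$ be a connected component of $M(N)$. Its finite minors are exactly the finite matroids representable over $k$. For every pasture $P$, the rescaling classes of $P$-representations of $C$ are in bijection with the morphisms $k\to P$.
\end{thmc}

These results rest on an approximation theorem. By \cite[Theorem D]{JMT}, the coordinate semiring of a tropicalization consists of the finitely generated monomial submodules of $K[X]$, whereas the universal tropicalization \cite{GG22} uses all finitely generated submodules. For the trivial valuation we compute the closure of the former inside the latter. Call $W\subseteq E$ a \emph{limit subspace} if, inside any finite-dimensional subspace containing it, $W$ is cut out by the span of finitely many monomials.

\begin{thmd}[Theorems \ref{thm:intersection} and \ref{thm:density}]
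Limit subspaces are closed under sums and intersections. The span of a connected component of $M(N)$ has a $k$-form, and the limit subspaces contained in this span are exactly its finite-dimensional subspaces defined over $k$.
\end{thmd}

Once closure under intersections is known, the field is produced by von Staudt's construction. Our computation of the foundation adapts that for projective spaces, due to A.~Dress and W.~Wenzel \cite{DW89}; see also \cite{BLZ}. The idea that multiplying by a circuit computes intersections goes back to M.~Las Vergnas's work on tensor products of matroids \cite{LV}. That work was applied to tropical ideals in \cite{DR}, and the idea is developed in \cite{BGI}. Our main task is to produce suitable circuits on an arbitrary non-toric variety. They come from the minimal polynomials of high powers of a monomial.

The sections are arranged as follows. In \S\ref{sec:prelim} we recall matroids with coefficients and define labelled modules. In \S\ref{sec:limits} we introduce limit subspaces, and in \S\ref{sec:intersections} we prove that they are closed under intersection. The field $k$ is constructed in \S\ref{sec:field}, and Theorem C is proved in \S\ref{sec:rep}. In \S\ref{sec:lifting} we deduce Theorems A and B and show that their hypotheses on $X$ are necessary.

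\section{Preliminaries}\label{sec:prelim}

In this section we fix our terminology and list the facts about matroids which are used later.

\subsection{Matroids with coefficients}

A \emph{pasture} is a monoid $P=P^\times\cup\{0\}$, where $P^\times$ is an abelian group, together with an element $-1$ and a set of unordered triples $a+b+c$ called \emph{null}. Null triples are stable under scaling, and $a+b+0$ is null if and only if $b=-a$. Morphisms preserve $0$, $1$, products and null triples.

\begin{myeg}
A field is a pasture. So is the tropical semifield $\T=(\R\cup\{-\infty\},\max,+)$, written multiplicatively, where a triple is null if its maximum occurs twice. The sign hyperfield is a third example. The morphisms from a field $k$ to these pastures are respectively the embeddings, the real valuations (including the trivial one) and the orderings of $k$.
\end{myeg}

Let $M$ be a matroid of rank $d$ on a finite set $S$. A \emph{$P$-representation} $\cM$ of $M$ is an alternating function $[\,\cdot\,]:S^d\to P$, taken up to a unit, which is nonzero exactly on bases and for which all triples
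\[
[abJ][cdJ]-[acJ][bdJ]+[adJ][bcJ]
\]
are null. Over a field $K$ this is a vector configuration with matroid $M$, or equivalently its space of linear relations in $K^S$. Over $\T$ it is a valuated matroid \cite{DW92}. A morphism $\varphi:P\to P'$ gives a $P'$-representation $\varphi_*\cM$.

The \emph{rescaling} $s\cdot\cM$ by a function $s:S\to P^\times$ divides $[g_1\cdots g_d]$ by $\prod s(g_i)$. Thus it multiplies the coordinate $g$ of each relation by $s(g)$. The \emph{cross ratio} of four pairwise independent elements in rank two is
\[
\Cr(a,b,c,d)=\frac{[ac][bd]}{[ad][bc]}.
\]

Let $J$ be an independent set and let $\bg$ be a finite family in $S$, with repetitions allowed. The \emph{minor} $(\cM/J)|\bg$ is obtained by filling the last entries of the bracket with $J$ and with a basis of $M/(J\cup\bg)$. It does not depend on this basis, and minors commute with each other, with rescaling and with $\varphi_*$. We use the following facts \cite{BB,BL21,BL20}.

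\begin{enumerate}
\item[(M1)] If $J'$ is independent in $M/(J\cup\bg)$, then $(\cM/(J\cup J'))|\bg=(\cM/J)|\bg$.
\item[(M2)] Replacing members of $\bg$ by elements parallel to them in $M/J$ changes $(\cM/J)|\bg$ by a rescaling.
\item[(M3)] A $P$-representation is determined by its restrictions to the connected components of $M$. A rescaling fixes it if and only if the rescaling is constant on each component.
\item[(M4)] Two $P$-representations of $M$ which have the same cross ratios on all $U_{2,4}$-minors differ by a rescaling.
\end{enumerate}
The last fact combines \cite[Proposition 6.4]{Wen} with \cite[Corollary 7.28]{BL21}; see \cite[\S1]{BLZ}.

Our matroids will have countable ground sets and finite circuits. A $P$-representation of such a matroid is a family of $P$-representations of its finite restrictions which is compatible with restriction. A connected component is an increasing union of finite connected sets, and on each of these a rescaling between two given representations is unique up to a constant. Hence (M3) and (M4) remain true in this setting.

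\subsection{Labelled modules and tropical modules}

Throughout, $K$ is an algebraically closed field, $X\subseteq\Spec K[\Gamma]$ is an integral closed subvariety, $A=K[X]$, and $F=\Frac A$. Let $e_1,\dots,e_r$ be the standard basis of $K[\Gamma]^r$, where $r\geq1$. The elements of
\[
G=\{\gamma e_j\mid\gamma\in\Gamma,\ 1\leq j\leq r\}
\]
are called \emph{monomials}. For a submodule $N\subseteq K[\Gamma]^r$, let $M(N)$ be the matroid on $G$ whose circuits are the minimal nonempty supports of elements of $N$. The next definition is modelled on the labelled algebras of \cite{JMT}.

\begin{mydef}
A \emph{labelled module} on $X$ is a quotient $E=K[\Gamma]^r/N$ which is a torsion-free $A$-module and in which every $e_j$ is nonzero. It is \emph{indecomposable} if there is no partition of $\{e_1,\dots,e_r\}$ into two nonempty sets such that $E$ is the direct sum of the submodules they generate.
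\end{mydef}

We regard $A$ as a labelled module with the single generator $1$. For $S\subseteq G$, we write $\angles{S}$ for the $K$-span of $S$ in $E$. Then $E=\bigoplus_C\angles{C}$, where $C$ runs over the connected components of $M(N)$. The group $\Gamma$ permutes the components, and it does so transitively if $E$ is indecomposable.

\begin{mydef}\label{def:tropmod}
A \emph{tropical module} is a $\T[\Gamma]$-submodule $\cN\subseteq\T[\Gamma]^r$ such that, for every finite $S\subseteq G$, the elements of $\cN$ supported in $S$ are the vectors of a valuated matroid on $S$. Its \emph{underlying matroid} has as circuits the minimal nonempty supports of elements of $\cN$.
\end{mydef}

For $r=1$ these are the tropical ideals of \cite{MR22}. As in \cite{KhM}, one thinks of $\cN$ as a module of relations, the corresponding sheaf being the quotient of $\T[\Gamma]^r$ by the bend relations of $\cN$.

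A submodule of $K[\Gamma]^r$ with matroid $M$ is the same as a $\Gamma$-invariant $K$-representation of $M$. Likewise, a tropical module with underlying matroid $M$ is the same as a $\Gamma$-invariant $\T$-representation of $M$. For a valuation $\nu$ on the ground field, the \emph{tropicalization} of $N$, or of $E$, is $\trop(N)=\nu_*N$. It is spanned by the coefficientwise valuations of the elements of $N$.

\begin{mydef}
A \emph{twist} over $P$ is a rescaling $\tau:G\to P^\times$ of the form $\tau(\gamma e_j)=\chi(\gamma)c_j$, where $\chi\in\Hom(\Gamma,P^\times)$ and $c_j\in P^\times$.
\end{mydef}

Twists preserve $\Gamma$-invariance. Over $K$, a twist translates $X$ and $E$ by a point of the torus and rescales the generators.

\section{Limits of monomial subspaces}\label{sec:limits}

In this section we introduce limit subspaces and record their formal properties. Let $E$ be a labelled module on $X$. A subspace means a $K$-subspace.

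\begin{mydef}
A finite-dimensional subspace $W\subseteq E$ is a \emph{limit subspace} if for every finite-dimensional subspace $V\supseteq W$ there is a finite set $S\subseteq G$ with $\angles{S}\cap V=W$.
\end{mydef}

In checking this condition we may always enlarge $V$. Clearly $\angles{S}$ is a limit subspace for every finite $S$.

\begin{lem}\label{lem:formal}
The following hold.
\begin{enumerate}
\item A sum of two limit subspaces is a limit subspace.
\item Let $W$ be finite-dimensional. Suppose that for every sufficiently large finite-dimensional $V$ there is a possibly infinite sum $H$ of limit subspaces with $H\cap V=W$. Then $W$ is a limit subspace.
\item Let $a\in A$ be such that $Ka$ is a limit subspace of $A$. If $W$ is a limit subspace of $E$, then so is $aW$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V\supseteq W_1+W_2$. Choose $S_1$ with $\angles{S_1}\cap V=W_1$, and then $S_2$ with $\angles{S_2}\cap(V+\angles{S_1})=W_2$. If $v_1+v_2\in V$ with $v_i\in\angles{S_i}$, then $v_2\in W_2\subseteq V$, and so $v_1\in W_1$. Hence $\angles{S_1\cup S_2}\cap V=W_1+W_2$.

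(2) Some finite partial sum $H'$ of $H$ contains $W$, and $H'$ is a limit subspace by (1). Choose $S$ with $\angles{S}\cap(V+H')=H'$. Then $\angles{S}\cap V=H'\cap V=W$.

(3) We may assume that $a\neq0$. For $g\in G$, the map $A\to E$, $b\mapsto bg$, is injective and sends monomials to monomials. So $Kag$ is a limit subspace of $E$, and by (1) so is $a\angles{S}$ for every finite $S$. Given a finite-dimensional $V\supseteq aW$, the space $V'=\{v\in E\mid av\in V\}$ is finite-dimensional. If $\angles{S}\cap V'=W$, then $a\angles{S}\cap V=aW$. Now apply (2).
\end{proof}

\begin{lem}\label{lem:far}
Let $\theta$ be transcendental over $K$, and let $V$ be a finite-dimensional $K$-subspace of a $K(\theta)$-vector space. Then $V\cap\theta^mV=0$ for all large $m$.
\end{lem}

\begin{proof}
Choose a $K(\theta)$-basis of $K(\theta)V$ in which all elements of $V$ have polynomial coordinates. Take $m$ larger than the degrees of these polynomials.
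\end{proof}

\begin{myeg}\label{eg:frobenius}
Let $X$ be the line $1+x+y=0$ in characteristic $p>0$, and let $W_1,W_2\subseteq V$. For $q=p^e$ we have $1+x^q+y^q=0$, and for large $q$ Lemma \ref{lem:far} gives
\[
V\cap(x^qW_1+y^qW_2)=W_1\cap W_2.
\]
By Lemma \ref{lem:formal}, limit subspaces are closed under intersection in this case.
\end{myeg}

\section{Intersections of limit subspaces}\label{sec:intersections}

From now on $X$ is not toric, unless we say otherwise. In this section we find a substitute for the relation $1+x^q+y^q=0$ of Example \ref{eg:frobenius} which exists in every characteristic. Its terms are not monomials, and most of the work goes into showing that they span limit subspaces.

\subsection{A choice of coordinates}

Let $\Omega$ be an algebraic closure of $F$. Since $K$ is algebraically closed, $\Omega^\times/K^\times$ is a $\Q$-vector space. We write it additively.

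\begin{pro}\label{pro:coordinates}
There are a subgroup $\Lambda\subseteq\Gamma$ and a monomial $z\in\Gamma$ with the following properties.
\begin{enumerate}
\item The map $R=K[\Lambda]\to A$ is injective and finite.
\item The element $z$ is separable over $L=\Frac R$, with conjugates $z=z_1,\dots,z_w$ in $\Omega$, and $w\geq2$.
\item The group $\Delta\subseteq\Omega^\times$ generated by the quotients $z_i/z_l$ meets $K^\times$ trivially.
\item Let $x_i\in\Omega^\times/K^\times$ be the class of $z_i$ minus the average of the classes of $z_1,\dots,z_w$. Then no two of the $x_i$ are proportional, and they all have the same length for some inner product on their span.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\Gamma_0$ be the group of monomials which are constant on $X$. The quotient $\Gamma/\Gamma_0$ embeds in $\Omega^\times/K^\times$, so it is torsion-free and $\Gamma=\Gamma_0\times\Gamma_1$ for some $\Gamma_1$. The map $K[\Gamma_1]\to A$ is surjective. Its kernel contains no polynomial with one or two terms, and it is nonzero because $X$ is not toric.

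We perform a Noether normalization by monomials. Suppose that $\Gamma'\subseteq\Gamma_1$ is a subgroup such that $K[\Gamma']\to A$ is finite with nonzero kernel. Pick an irreducible $f$ in the kernel, and a surjection $h:\Gamma'\to\Z$ which is injective on the finite set
\[
\{\alpha/\beta\mid\alpha,\beta\in\supp f\}.
\]
Put $\Lambda=\ker h$, and choose $z\in\Gamma'$ with $h(z)=1$. Then $f=\sum_jf_jz^j$, where each $f_j$ is zero or a unit of $K[\Lambda]$. Hence $z$ and $z^{-1}$ are integral over $K[\Lambda]$, and $A$ is finite over $K[\Lambda]$. Start with $\Gamma'=\Gamma_1$ and repeat until $K[\Lambda]\to A$ is injective. We keep the data $\Gamma',f,h,\Lambda,z$ of the last step. This gives (1), and $f$ is irreducible over $L$ by Gauss's lemma.

Let $Z\subseteq\Omega^\times/K^\times$ be the set of classes of the conjugates of $z$. We claim that $Z$ is not centrally symmetric. The support of $f$ does not lie on a line, since otherwise $f$ would be a product of binomials. So there is a homomorphism $h':\Gamma'\to\Z$ with $h'(z)=0$ such that the points $(h(\alpha),h'(\alpha))$, for $\alpha\in\supp f$, are not collinear. Changing the sign of $h'$ if necessary, we may assume that their lower convex hull has at least two edges. This hull is the Newton polygon of $f$ for the monomial valuation which $h'$ defines on $L$. Its first and last edges have different slopes, so they come from different quotients $\alpha/\beta$. By the choice of $h$, they have different horizontal lengths.

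Extend the valuation to $\Omega$, where it defines a linear functional on $\Omega^\times/K^\times$. We have shown that the number of roots of $f$ of largest valuation differs from the number of smallest valuation, counted with multiplicity. As $\Aut(\Omega/L)$ permutes the roots transitively, every element of $Z$ accounts for the same number of roots. Thus the functional has different numbers of maximizers and minimizers on $Z$, and the claim follows.

Every element of $\Delta$ has norm $1$ from a splitting field of $f$ to $L$. Therefore $\Delta\cap K^\times$ consists of roots of unity, and it is finite because $\Delta$ is finitely generated. Replace $z$ by a power $z^m$ which is separable over $L$ and such that $m$ kills the torsion of $\Delta$. Then (3) holds, so distinct conjugates have distinct classes. The set $Z$ has only been dilated, so it is still not centrally symmetric. In particular $w\geq2$.

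Finally, $\Aut(\Omega/L)$ acts linearly on the span of the $x_i$ through a finite group, and permutes the $x_i$ transitively. So they have equal length for an invariant inner product. If two of them were proportional, they would be opposite, and by transitivity $Z$ would be centrally symmetric. This proves (4).
\end{proof}

We fix these data for the rest of the section. Since $R$ is integrally closed, $A\cap L=R$.

Let $\Xi$ be the lattice generated by the $x_i$, and let $\Omega[\Xi]$ be its group algebra, with basis $t^x$ for $x\in\Xi$. Put $t_i=t^{x_i}$, so that $t_1\cdots t_w=1$. By (3), we may identify the group algebra $\Omega[\Delta]$ with the subalgebra generated by the $t_i/t_l$. For each $m\geq1$ there is then an $\Omega$-algebra homomorphism
\[
\ev_m:\Omega[\Delta]\to\Omega,\qquad t_i/t_l\mapsto(z_i/z_l)^m.
\]

\subsection{Two lemmas on Laurent polynomials}

The first lemma turns an equation which holds for one well-chosen $m$ into a formal identity.

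\begin{lem}\label{lem:ev}
Let $U\subseteq\Omega[\Delta]$ be a finite-dimensional $K$-subspace. Then $\ev_m$ is injective on $U$ for infinitely many $m$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_s\in\Omega$ be linearly independent over $K$, and let $Y\subseteq\Delta$ be finite. It suffices to show that the $\ell=s|Y|$ elements $c_j\eta^m$, for $1\leq j\leq s$ and $\eta\in Y$, are linearly independent over $K$ for infinitely many $m$.

The $\ell$-fold tensor power of $\Omega$ over $K$ is a domain, since $K$ is algebraically closed. Write $a^{(p)}$ for the element $a\in\Omega$ placed in the $p$-th factor. Let $D(m)$ be the determinant of the $\ell\times\ell$ matrix with entries $(c_j\eta^m)^{(p)}$. A $K$-linear relation among the $c_j\eta^m$ forces $D(m)=0$. Laplace expansion along the blocks of columns indexed by $Y$ gives
\[
D(m)=\sum_\pi d_\pi b_\pi^m,\qquad
b_\pi=\pi(1)\otimes\cdots\otimes\pi(\ell),\qquad
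d_\pi=\pm\prod_{\eta\in Y}\det\big(c_j^{(p)}\big)_{p\in\pi^{-1}(\eta),\,j},
\]
where $\pi$ runs over the maps $\{1,\dots,\ell\}\to Y$ whose fibers have size $s$. Each factor of $d_\pi$ is the antisymmetrization of $c_1\otimes\cdots\otimes c_s$, so $d_\pi\neq0$. The $b_\pi$ are nonzero, and they are distinct because no two elements of $Y$ are proportional over $K$. By the Vandermonde determinant, $D(m)$ cannot vanish for as many consecutive values of $m$ as there are maps $\pi$.
\end{proof}

The second lemma is where the absence of central symmetry is used.

\begin{lem}\label{lem:residue}
Let $\alpha_i,\beta_i\in\Omega$, and suppose that
\[
\sum_{i=1}^w\frac{\alpha_i+\beta_it_i^w}{\prod_{l\neq i}(1-t_i/t_l)}=0
\]
in $\Frac\Omega[\Xi]$. Then the pair $(\alpha_i,\beta_i)$ does not depend on $i$.
\end{lem}

\begin{proof}
Put $\phi_i(s)=\alpha_is^{-1}+\beta_is^{w-1}$. Since $t_1\cdots t_w=1$, the hypothesis reads
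\begin{equation}\label{eq:identity}
\sum_{i=1}^w\frac{\phi_i(t_i)}{\prod_{l\neq i}(t_i-t_l)}=0.
\end{equation}
Suppose that the $\phi_i$ are not all equal. Among the pairs with $\phi_i\neq\phi_j$, choose one for which $y=x_i-x_j$ is as long as possible. Write $y=qy_0$, with $q\geq1$ and $y_0$ primitive in $\Xi$. Put $u=t^{y_0}$, and let $\zeta$ generate the group of $q$-th roots of unity in $\Omega$. Let $\mathcal{O}$ be the local ring of $\Omega[\Xi]$ at the prime $(u-\zeta)$. Its residue field is isomorphic to $\Frac\Omega[\Xi/\Z y_0]$, and the residue $\bar t_l$ of $t_l$ is a nonzero scalar times the monomial given by the class of $x_l$.

We compute the leading polar part of \eqref{eq:identity} at $\mathcal{O}$. Call $\{k,l\}$ a \emph{chord} if $x_k-x_l$ is a nonzero multiple of $y_0$. A line meets a sphere in at most two points, so distinct chords are disjoint. If $k\neq l$ and $\{k,l\}$ is not a chord, then $t_k-t_l$ is a unit of $\mathcal{O}$. Hence an index which lies in no chord contributes an element of $\mathcal{O}$ to \eqref{eq:identity}. For a chord $\{k,l\}$, put $Q(s)=\prod_{m\neq k,l}(s-t_m)$. The indices $k$ and $l$ together contribute
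\[
\frac{1}{t_k-t_l}\left(\frac{\phi_k(t_k)}{Q(t_k)}-\frac{\phi_l(t_l)}{Q(t_l)}\right)
\equiv\frac{(\phi_k-\phi_l)(t_k)}{(t_k-t_l)\,Q(t_k)}\pmod{\mathcal{O}},
\]
because the divided difference of $\phi_l/Q$ at $t_k,t_l$ lies in $\mathcal{O}$.

If $\phi_k\neq\phi_l$, we may order the chord so that $x_k-x_l=q'y_0$ with $0<q'\leq q$, by the choice of $y$. Then $t_k-t_l=t_k(1-u^{-q'})$. For $q'<q$, the quotient $(1-u^{-q})/(1-u^{-q'})$ vanishes at $\zeta$. This is clear if $\zeta^{q'}\neq1$. Otherwise the characteristic is $p>0$ and the prime-to-$p$ part of $q$ divides $q'$. Then the $p$-part of $q'$ is smaller than that of $q$, and these $p$-parts are the two orders of vanishing.

Let $\Pi$ be the set of ordered pairs $(k,l)$ with $x_k-x_l=y$ and $\phi_k\neq\phi_l$. Multiplying \eqref{eq:identity} by $1-u^{-q}$ and passing to the residue field, we obtain
\begin{equation}\label{eq:residue}
\sum_{(k,l)\in\Pi}\frac{(\alpha_k-\alpha_l)\,\bar t_k^{\,-w}+(\beta_k-\beta_l)}{\prod_{m\neq k,l}(1-\bar t_m/\bar t_k)}=0.
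\end{equation}
For $(k,l)\in\Pi$, the vector $x_k$ is not a multiple of $y$, since $x_k$ and $x_l$ are not proportional. So $\bar t_k$ is not a scalar, and every term of \eqref{eq:residue} is nonzero. Therefore $\Pi$ contains a pair $(k,l)\neq(i,j)$.

As the four vectors have equal length, $x_i$ and $x_k$ both have inner product $|y|^2/2$ with $y$. So $x_i-x_k$ is a nonzero vector orthogonal to $y$, and both $x_i-x_l$ and $x_k-x_j$ are longer than $y$. It follows that
\[
\phi_l=\phi_i,\qquad\phi_k=\phi_j.
\]
The same argument applies to any two members of $\Pi$. A third member $(k',l')$ would thus satisfy $\phi_{k'}=\phi_j$ and $\phi_{k'}=\phi_l=\phi_i$, which is impossible. Hence \eqref{eq:residue} has exactly two terms, and $\phi_k-\phi_l=-(\phi_i-\phi_j)$.

We show that these two terms cannot cancel. The projections of $x_i$ and $x_k$ to $y^\perp$ are $x_i-y/2$ and $x_k-y/2$. They are distinct and have equal length. They are not opposite, as that would give $x_i=-x_l$. So they are linearly independent, and there is a linear functional $\lambda$ with $\lambda(y)=0$ and $0<\lambda(x_i)<\lambda(x_k)$. Put $\lambda_m=\lambda(x_m)$, so that $\sum_m\lambda_m=0$. For the monomial valuation which $\lambda$ defines on the residue field, the two terms of \eqref{eq:residue} have orders $\rho(\lambda_i)$ and $\rho(\lambda_k)$, where
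\[
\rho(s)=
\begin{cases}
\sum_{m=1}^w\max(s-\lambda_m,0)&\text{if }\alpha_i=\alpha_j,\\[3pt]
-ws+\sum_{m=1}^w\max(s-\lambda_m,0)=\sum_{m=1}^w\max(\lambda_m-s,0)&\text{if }\alpha_i\neq\alpha_j.
\end{cases}
\]
In the first case $\rho(\lambda_i)<\rho(\lambda_k)$, and in the second $\rho(\lambda_i)>\rho(\lambda_k)$. This contradicts \eqref{eq:residue}.
\end{proof}

\subsection{The intersection theorem}

Let $\mathsf{s}_j$ be the $j$-th elementary symmetric polynomial. For $m\geq1$ and $0\leq j\leq w$, put
\[
a_j=a_j(m)=(-1)^j\,\mathsf{s}_j\big((z/z_1)^m,\dots,(z/z_w)^m\big).
\]
Since $z=z_1$, we have
\begin{equation}\label{eq:relation}
a_0+a_1+\cdots+a_w=0,\qquad a_0=1.
\end{equation}
The elements $z_i^{\pm1}$ are integral over $R$. So $a_j\in z^{mj}R$, and $z_1\cdots z_w$ is a unit of $R$. Thus $a_w=(-1)^w\theta^m$, where $\theta=z^w/(z_1\cdots z_w)$ is a scalar multiple of a monomial. The class of $\theta$ is $wx_1\neq0$, so $\theta$ is transcendental over $K$.

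The conjugates $z_i^m$ of $z^m$ are distinct. Hence $1,z^m,\dots,z^{m(w-1)}$ is an $L$-basis of $L(z)$, and up to a factor in $L$, \eqref{eq:relation} is the only $L$-linear relation among $1,z^m,\dots,z^{mw}$.

\begin{pro}\label{pro:capR}
If $W$ is a limit subspace of $A$, then so is $W\cap R$.
\end{pro}

\begin{proof}
Let $V\supseteq W$ be finite-dimensional, and put $H_m=\sum_{j=1}^{w-1}z^{mj}R$. The space $H_m$ is spanned by monomials, and $a_wW$ is a limit subspace by Lemma \ref{lem:formal}(3). By Lemma \ref{lem:formal}(2), it suffices to find an $m$ with
\[
(H_m+a_wW)\cap V=W\cap R.
\]
The inclusion $\supseteq$ holds for all $m$, by \eqref{eq:relation}. For the other inclusion, we find an $m$ such that for all $v,v'\in V$,
\begin{equation}\label{eq:implication}
v+a_wv'\in H_m\quad\Longrightarrow\quad v=v'\in R.
\end{equation}

Apply Lemma \ref{lem:far} to the image of $V$ in the $L(z)$-vector space $F/L(z)$. It shows that for all large $m$, the left side of \eqref{eq:implication} forces $v$ and $v'$ to lie in $V_0=V\cap L(z)$.

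For $v\in V_0$, let $v_i$ be its image under the $L$-embedding $L(z)\to\Omega$ with $z\mapsto z_i$. For $v,v'\in V_0$, put
\[
\Phi(v,v')=\prod_{k\neq l}(1-t_k/t_l)\cdot\sum_{i=1}^w\frac{v_i+(-1)^wv_i'\,t_i^w}{\prod_{l\neq i}(1-t_i/t_l)}.
\]
Since $t_i^w=\prod_lt_i/t_l$, this defines a $K$-linear map $\Phi:V_0\times V_0\to\Omega[\Delta]$, which does not depend on $m$. By Lemma \ref{lem:ev}, we can choose a large $m$ such that $\ev_m$ is injective on its image.

Suppose that $b=v+a_wv'\in H_m$. Then $b=Q(z^m)$ for a polynomial $Q$ over $L$ of degree less than $w$ with $Q(0)=0$. Taking conjugates gives
\[
Q(z_i^m)=v_i+(-1)^wv_i'\,\ev_m(t_i^w).
\]
By Lagrange interpolation,
\[
0=Q(0)=\sum_{i=1}^w\frac{Q(z_i^m)}{\prod_{l\neq i}\big(1-(z_i/z_l)^m\big)}.
\]
Thus $\ev_m\Phi(v,v')=0$, and so $\Phi(v,v')=0$. By Lemma \ref{lem:residue}, neither $v_i$ nor $v_i'$ depends on $i$. As $z$ is separable, $v,v'\in A\cap L=R$. Now \eqref{eq:relation} gives $v'+a_wv'\in H_m$, so $v-v'\in H_m\cap L=0$. This proves \eqref{eq:implication}.
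\end{proof}

\begin{cor}\label{cor:aj}
For all $m\geq1$ and $1\leq j\leq w$, the space $Ka_j(m)$ is a limit subspace of $A$.
\end{cor}

\begin{proof}
Choose a finite $S\subseteq\Lambda$ with $a_l\in z^{ml}\angles{S}$ for all $l$, and put
\[
W=K\cdot1+\sum_{1\leq l\leq w,\ l\neq j}z^{ml}\angles{S}.
\]
An element of $W\cap z^{mj}R$ yields an $L$-linear relation among $1,z^m,\dots,z^{mw}$ whose constant coefficient lies in $K$. Such a relation is a $K$-multiple of \eqref{eq:relation}. Hence $W\cap z^{mj}R=Ka_j$. Apply Proposition \ref{pro:capR} to $z^{-mj}W$, which is spanned by finitely many monomials, and multiply the result by $z^{mj}$.
\end{proof}

\begin{mythm}\label{thm:intersection}
Let $E$ be a labelled module on a non-toric variety. If $W_1$ and $W_2$ are limit subspaces of $E$, then so is $W_1\cap W_2$.
\end{mythm}

\begin{proof}
Let $V\supseteq W_1+W_2$ be finite-dimensional. We claim that there is an $m$ such that for all $v_0,\dots,v_w\in V$,
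\begin{equation}\label{eq:disjoint}
\sum_{j=0}^wa_j(m)\,v_j=0\quad\Longleftrightarrow\quad v_0=v_1=\cdots=v_w.
\end{equation}
The implication $\Leftarrow$ is \eqref{eq:relation}. For the converse, choose an $F$-basis of $E\otimes_AF$, and let $U\subseteq F$ be the $K$-span of the coordinates of the elements of $V$. This is a finite-dimensional space, and it suffices to prove the implication for $v_j\in U$.

Write $\mathbf{y}=(t_1/t_2,\dots,t_1/t_w)$, and define a $K$-linear map $\Psi:U^{w+1}\to\Omega[\Delta]$ by
\[
\Psi(v_0,\dots,v_w)=\sum_{j=0}^w(-1)^jv_j\,\mathsf{s}_j(1,\mathbf{y})=\sum_{j=0}^{w-1}(-1)^j(v_j-v_{j+1})\,\mathsf{s}_j(\mathbf{y}).
\]
Then $\ev_m\Psi(v_0,\dots,v_w)=\sum_ja_j(m)v_j$. Choose $m$ such that $\ev_m$ is injective on the image of $\Psi$. It remains to see that $\mathsf{s}_0(\mathbf{y}),\dots,\mathsf{s}_{w-1}(\mathbf{y})$ are linearly independent over $\Omega$. The inner product with $x_1$ is positive on each $x_1-x_l$ with $l\geq2$. After a small perturbation we obtain a linear functional whose values on these vectors are positive and distinct. For this functional, $\mathsf{s}_j(\mathbf{y})$ has a unique term of lowest weight, and this weight increases strictly with $j$. This proves the claim.

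By \eqref{eq:disjoint}, and since $a_0=1$ and $w\geq2$,
\[
V\cap\big(a_1W_1+a_2W_2+a_3W_2+\cdots+a_wW_2\big)=W_1\cap W_2.
\]
Each summand in the parentheses is a limit subspace, by Corollary \ref{cor:aj} and Lemma \ref{lem:formal}(3). We conclude by Lemma \ref{lem:formal}(2).
\end{proof}

\section{The field of a labelled module}\label{sec:field}

In this section we coordinatize the lattice of limit subspaces. Let $E=K[\Gamma]^r/N$ be an indecomposable labelled module on the non-toric variety $X$. Fix a connected component $C$ of $M(N)$, and let $\Gamma_C\subseteq\Gamma$ be its stabilizer.

The space $\angles{C}$ is infinite-dimensional. Indeed, the map $K[\Gamma_1]\to A$ in the proof of Proposition \ref{pro:coordinates} has nonzero kernel, so some circuit of monomials of $A$ contains $1$ and a nonconstant $\gamma$. For $g\in C$, the elements $\gamma^ig$ then all lie in $C$, and they are linearly independent.

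For a subfield $k\subseteq K$, a \emph{$k$-form} of a $K$-vector space is the $k$-span of a basis. A subspace is \emph{defined over $k$} if it is spanned by vectors of the $k$-form.

\begin{mythm}\label{thm:density}
There are a subfield $k\subseteq K$ and a $k$-form $E_0$ of $\angles{C}$ such that the limit subspaces contained in $\angles{C}$ are exactly the finite-dimensional subspaces defined over $k$.
\end{mythm}

\begin{proof}
Choose a basis $B\subseteq C$ of $\angles{C}$. Limit subspaces are closed under sums and intersections, hence also under coordinate projections with respect to $B$. For distinct $b,b'\in B$, put
\[
K_{bb'}=\{c\in K^\times\mid K(b-cb')\text{ is a limit subspace}\}.
\]
Then $K_{b'b}=K_{bb'}^{-1}$. For distinct $b,b',b''$ we have $K_{bb'}K_{b'b''}\subseteq K_{bb''}$, because
\[
\big(K(b-cb')+K(b'-c'b'')\big)\cap(Kb+Kb'')=K(b-cc'b'').
\]
If $b$ and $b'$ both occur in the expansion of some $g\in C$, then projecting $Kg$ shows that $K_{bb'}\neq\emptyset$. As $C$ is connected, all $K_{bb'}$ are nonempty.

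Fix $b_0\in B$, and rescale the other basis vectors so that $1\in K_{b_0b}$ for all $b\neq b_0$. Then every $K_{bb'}$ contains $1$. By the inclusions above, all these sets are equal to one subgroup of $K^\times$. Let $k$ be the union of this subgroup and $\{0\}$. For nonzero $c,c'\in k$, the line
\[
\big(K(b-cb')+Kb''\big)\cap\big(K(b-c'b'')+Kb'\big)=K(b-cb'-c'b'')
\]
is a limit subspace. Taking $c=c'=1$ and projecting to $Kb'+Kb''$ shows that $-1\in k$. Adding $K(b'-b'')$ to the line and intersecting with $Kb+Kb'$ gives $K(b-(c+c')b')$, so $c+c'\in k$. Thus $k$ is a field.

Let $E_0$ be the $k$-span of the rescaled basis. Projecting to pairs of coordinates shows that every one-dimensional limit subspace of $\angles{C}$ is defined over $k$. The rows of a reduced echelon basis of a subspace $W$ span intersections of $W$ with coordinate subspaces. So every limit subspace of $\angles{C}$ is a sum of one-dimensional ones, and is defined over $k$. Conversely, for distinct basis vectors $b,b_1,\dots,b_s$ and $c_i\in k$, the line
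\[
K\Big(b-\sum_ic_ib_i\Big)=\bigcap_i\Big(K(b-c_ib_i)+\sum_{l\neq i}Kb_l\Big)
\]
is a limit subspace, and so is every finite sum of such lines.
\end{proof}

\begin{pro}\label{pro:descent}
After replacing $N$ by a twist, there is a $k$-form of $E$ which contains $E_0$ and all monomials. In particular, $N=N_k\otimes_kK$ for a submodule $N_k\subseteq k[\Gamma]^r$.
\end{pro}

\begin{proof}
Let $\gamma\in\Gamma_C$. Multiplication by $\gamma$ permutes the limit subspaces, so the $k$-forms $E_0$ and $\gamma E_0$ have the same lines defined over $k$. Two such forms are proportional. Indeed, after scaling they share a vector $b\neq0$. If $b'\in E_0\setminus Kb$ and $cb'$ lies in the second form, then the line $K(b+cb')$ shows that $c\in k$.

Since $\Gamma_C$ is free, there is a homomorphism $\chi:\Gamma_C\to K^\times$ with $\gamma E_0=\chi(\gamma)E_0$. Extend $\chi$ to $\Gamma$, using that $K^\times$ is divisible. For $\gamma\in\Gamma$, the space $\chi(\gamma)^{-1}\gamma E_0$ is a $k$-form of $\angles{\gamma C}$ which depends only on the component $\gamma C$. The direct sum of these spaces is a $k$-form $E_k$ of $E$, and it is stable under the operators $\chi(\gamma)^{-1}\gamma$.

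Each $e_j$ lies in a component and spans a limit subspace, so $e_j\in c_jE_k$ for some $c_j\in K^\times$. Let $\tau(\gamma e_j)=\chi(\gamma)c_j$. The vectors $g/\tau(g)$, for $g\in G$, lie in $E_k$, and their module of relations is $\tau\cdot N$.
\end{proof}

From now on $N_k$ denotes this module, and $\cM_k$ denotes the corresponding $k$-representation of $M(N)$.

\section{Representations of the matroid of monomials}\label{sec:rep}

In this section we prove Theorem C. We keep the notation of \S\ref{sec:field} and twist $N$ as in Proposition \ref{pro:descent}, so that $C\subseteq E_0$. The point is that every representation of $C$ extends canonically to the projective space of $E_0$.

\begin{mydef}
Let $\bv=(v_i)$ be a finite family of nonzero vectors in $E_0$, with $K$-span $\angles{\bv}$. A \emph{model} of $\bv$ consists of a finite independent set $J\subseteq C$ and a family $\bg=(g_i)$ in $C$ such that
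\[
\angles{J}\cap\angles{\bv}=0\qquad\text{and}\qquad g_i\in K^\times v_i+\angles{J}\ \text{ for all }i.
\]
\end{mydef}

For such a model, $(\cM_k/J)|\bg$ is a rescaling of the configuration $\bv$.

\begin{lem}\label{lem:model}
For every finite-dimensional $V$ with $\angles{\bv}\subseteq V\subseteq\angles{C}$, the family $\bv$ has a model with $\angles{J}\cap V=0$.
\end{lem}

\begin{proof}
First let $\bv$ consist of one vector $v$. By Theorem \ref{thm:density}, there is a finite $S\subseteq G$ with $\angles{S}\cap V=Kv$. Shrink $S$ to a minimal set whose span contains $v$. Then $S$ is independent and contained in $C$. Take any $g\in S$ and put $J=S\setminus\{g\}$. Since $v\notin\angles{J}$, we have $\angles{J}\cap V=0$ and $g\in K^\times v+\angles{J}$.

In general, choose $(J_i,g_i)$ for $v_i$ in this way, one after the other, with $V+\angles{J_1\cup\dots\cup J_{i-1}}$ in place of $V$. Then take $J=\bigcup_iJ_i$.
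\end{proof}

\begin{cor}\label{cor:minors}
The finite minors of $C$ are exactly the finite matroids representable over $k$. The field $k$ is the smallest subfield of $K$ over which a twist of $N$ is defined. In particular, it is finitely generated.
\end{cor}

\begin{proof}
The minors of $C$ are representable over $k$. By Lemma \ref{lem:model} they include all simple finite matroids representable over $k$, and every finite matroid representable over $k$ is a minor of one of these.

By the same lemma, every element of $k\setminus\{0,1\}$ is the cross ratio of a minor of $N$. Cross ratios are unchanged by twists, so they lie in every field over which a twist of $N$ is defined. Finally, $N$ is finitely generated, so it is defined over a finitely generated field, and subfields of such a field are finitely generated.
\end{proof}

\begin{lem}\label{lem:independent}
Let $\cM$ be a $P$-representation of $C$. The rescaling class of $(\cM/J)|\bg$ is the same for all models $(J,\bg)$ of $\bv$.
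\end{lem}

\begin{proof}
Let $(J,\bg)$ and $(J',\bg')$ be two models. By Lemma \ref{lem:model} we can compare each of them with a third, so we may assume that the sum $\angles{\bv}+\angles{J}+\angles{J'}$ is direct. Then $J'$ is independent modulo $\angles{J\cup\bg}$, and $J$ is independent modulo $\angles{J'\cup\bg'}$. By (M1),
\[
(\cM/J)|\bg=(\cM/(J\cup J'))|\bg,\qquad(\cM/J')|\bg'=(\cM/(J\cup J'))|\bg'.
\]
After contracting $J\cup J'$, the elements $g_i$ and $g_i'$ are parallel. Now apply (M2).
\end{proof}

\begin{mythm}\label{thm:foundation}
Let $P$ be a pasture. Every $P$-representation $\cM$ of $C$ is a rescaling of $\varphi_*\cM_k|C$ for a unique morphism $\varphi:k\to P$.
\end{mythm}

\begin{proof}
Let $\cM_{\bv}$ be the rescaling class given by Lemma \ref{lem:independent}. It represents the matroid of $\bv$, and it is compatible with passing to subfamilies. If $\bv$ is a family in $C$, then $(\emptyset,\bv)$ is a model, so $\cM_{\bv}$ is the class of $\cM|\bv$.

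Let $U\subseteq E_0$ be a finite independent set. Let $a,b,c,d\in E_0$ be vectors which, modulo $\angles{U}$, are pairwise independent and span a plane. Write $\Cr_U(a,b,c,d)\in P^\times$ for their cross ratio in $\cM_{\bv}/U$, where $\bv$ is any family containing $U,a,b,c,d$. By (M2) and (M1), we have:
\begin{enumerate}
\item[(i)] $\Cr_U(a,b,c,d)$ depends only on the lines spanned by the four vectors modulo $\angles{U}$.
\item[(ii)] $\Cr_U(a,b,c,d)=\Cr_\emptyset(a,b,c,d)$ if $\angles{U}\cap\angles{a,b,c,d}=0$.
\end{enumerate}

We claim that $\Cr_U(a,b,c,d)$ depends only on the ordinary cross ratio $\lambda\in k\setminus\{0,1\}$ of the four vectors modulo $\angles{U}$. Projecting them to a complement of $\angles{U}$ defined over $k$, and using (i) and (ii), we reduce to $U=\emptyset$. Consider two quadruples with the same $\lambda$, lying in planes $H,H'\subseteq E_0$. Since $E_0$ is infinite-dimensional, we can pass through a third plane and assume that $H\cap H'=0$. There is a $k$-linear isomorphism $\psi:H\to H'$ which carries the first four lines to the second four. Let $U$ be a basis of $\{v-\psi(v)\mid v\in H\}$. Its span meets both planes trivially, and the two quadruples span the same lines modulo it. The claim follows from (i) and (ii).

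Denote the common value by $\varphi(\lambda)$, and put $\varphi(0)=0$ and $\varphi(1)=1$. In a representation of rank two over any pasture, the alternating property gives
\begin{gather*}
\Cr(a,b,c,d)\,\Cr(a,b,d,e)=\Cr(a,b,c,e),\\
\Cr(a,b,c,d)\,\Cr(a,c,d,b)\,\Cr(a,d,b,c)=-1,
\end{gather*}
where the right side of the first identity is $1$ if $c=e$. The Pl\"ucker relation says that
\[
\Cr(a,b,c,d)+\Cr(a,c,b,d)-1
\]
is null. We apply these facts over both $k$ and $P$. The first identity shows that $\varphi$ is multiplicative. The second then shows that $\varphi(-1)=-1$ when $k\neq\mathbb{F}_2$. When $k=\mathbb{F}_2$, the Fano plane is representable over $P$, and this forces $-1=1$ in $P$, since the foundation of the Fano plane is $\mathbb{F}_2$ \cite{BLZ}. The Pl\"ucker relation shows that $\varphi(\lambda)+\varphi(1-\lambda)-1$ is null for $\lambda\neq0,1$. Every null triple of $k$ is a multiple of $1-1+0$ or of some $\lambda+(1-\lambda)-1$. Hence $\varphi$ is a morphism of pastures.

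By construction, $\cM$ and $\varphi_*\cM_k|C$ have the same cross ratios on all $U_{2,4}$-minors. By (M4) they differ by a rescaling. The morphism $\varphi$ is unique because every element of $k\setminus\{0,1\}$ is the cross ratio of a minor of $\cM_k|C$.
\end{proof}

\begin{myeg}
Take $P$ to be the sign hyperfield. The orientations of $C$, up to reorientation, correspond to the orderings of $k$. In particular, $M(N)$ is orientable if and only if $k$ is formally real.
\end{myeg}

\section{Lifting of vector bundles}\label{sec:lifting}

In this section we add the action of $\Gamma$ to Theorem \ref{thm:foundation} and deduce Theorems A and B. We then discuss the projective case and some examples. As before, $E=K[\Gamma]^r/N$ is an indecomposable labelled module on a non-toric variety $X$.

\begin{pro}\label{pro:invariant}
Let $P$ be a pasture such that $P^\times$ is divisible. Every $\Gamma$-invariant $P$-representation $\cM$ of $M(N)$ has the form $\tau\cdot\varphi_*\cM_k$, for a morphism $\varphi:k\to P$ and a twist $\tau$ over $P$. The morphism $\varphi$ is unique, and $\tau$ is unique up to twists which are constant on each component.
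\end{pro}

\begin{proof}
By Theorem \ref{thm:foundation}, $\cM|C=s\cdot\varphi_*\cM_k|C$ for a unique $\varphi$ and some $s:C\to P^\times$. By (M3), $s$ is unique up to a constant. Both representations are invariant under $\Gamma_C$, so there is a homomorphism $\chi:\Gamma_C\to P^\times$ with $s(\gamma g)=\chi(\gamma)s(g)$. Extend $\chi$ to $\Gamma$.

Since $\Gamma$ is transitive on components, for each $j$ there is a $\gamma_j$ with $\gamma_je_j\in C$. Then $C\cap\Gamma e_j=\Gamma_C\gamma_je_j$. So the twist
\[
\tau(\gamma e_j)=\chi(\gamma/\gamma_j)\,s(\gamma_je_j)
\]
agrees with $s$ on $C$. The representations $\cM$ and $\tau\cdot\varphi_*\cM_k$ are $\Gamma$-invariant and agree on $C$, hence on every component. By (M3) they are equal. The statement on the uniqueness of $\tau$ is also (M3).
\end{proof}

\begin{mythm}\label{thm:reconstruct}
Let $K'$ be an algebraically closed field. A submodule $N'\subseteq K'[\Gamma]^r$ satisfies $M(N')=M(N)$ if and only if it is a twist of $N_k\otimes_{k,\sigma}K'$ for an embedding $\sigma:k\to K'$, which is then unique. In this case $E'=K'[\Gamma]^r/N'$ is a labelled module on an integral variety $X'$, and it is a vector bundle if $E$ is. If $K'=K$, then $N'$ is obtained from $N$ by an automorphism of $K$ and a twist.
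\end{mythm}

\begin{proof}
The first assertion is Proposition \ref{pro:invariant} with $P=K'$.

For the second, twist so that $N=N_k\otimes_kK$. The ideal of $X$ is the annihilator of $e_1$, so $X$ descends to a geometrically integral variety $X_k$. The module $k[\Gamma]^r/N_k$ is torsion-free on $X_k$, so it embeds in a free module, and it is locally free if $E$ is. These properties are preserved by extension of the ground field and by twists.

If $K'=K$, then $K$ has the same transcendence degree over $k$ and over $\sigma(k)$, because $k$ is finitely generated. So $\sigma$ extends to an automorphism of $K$.
\end{proof}

We regard $G$ as a subset of the lattice $\Theta=\Gamma\times\Z^r$, so that twists over $P$ are the homomorphisms $\Theta\to P^\times$. Let $\Theta_0\subseteq\Theta$ be generated by the differences of monomials in the same component of $M(N)$. A twist is constant on each component exactly when it is trivial on $\Theta_0$.

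\begin{mythm}\label{thm:lift}
Let $\cN\subseteq\T[\Gamma]^r$ be a tropical module with underlying matroid $M(N)$.
\begin{enumerate}
\item There are an algebraically closed valued field $K'$, a variety $X'$ over $K'$ and a labelled module $E'=K'[\Gamma]^r/N'$ on $X'$ with $\trop(N')=\cN$. If $E$ is a vector bundle, then so is $E'$.
\item Suppose that $\trop(N_1)=\trop(N_2)=\cN$ for submodules $N_i$ over valued fields $K_i$. Then $K_1$ and $K_2$ have a common valued extension over which $N_1$ and $N_2$ differ by a twist with values in the units of the valuation ring.
\item The tropical modules with underlying matroid $M(N)$ are in bijection with
\[
\{\text{valuations }k\to\T\}\times\Hom(\Theta_0,\R).
\]
\end{enumerate}
\end{mythm}

\begin{proof}
Proposition \ref{pro:invariant} with $P=\T$ gives $\cN=\tau\cdot\nu_*\cM_k$, where the valuation $\nu$ and the restriction $\tau|\Theta_0$ are uniquely determined. All such pairs occur, which proves (3).

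For (1), embed $(k,\nu)$ in an algebraically closed valued field $K'$ with value group $\R$. Since $\Theta$ is free, $\tau$ is the valuation of a twist $\tau'$ over $K'$. Put $N'=\tau'\cdot(N_k\otimes_kK')$. Then $\trop(N')=\cN$, and Theorem \ref{thm:reconstruct} gives the remaining assertions.

For (2), we may assume that the fields $(K_i,\nu_i)$ are algebraically closed. By Theorem \ref{thm:reconstruct}, $N_i=\tau_i\cdot(N_k\otimes_{k,\sigma_i}K_i)$. Therefore
\[
\cN=(\nu_i\tau_i)\cdot(\nu_i\sigma_i)_*\cM_k\qquad(i=1,2).
\]
By uniqueness, $\nu_1\sigma_1=\nu_2\sigma_2=\nu$, and $\nu_1\tau_1$ agrees with $\nu_2\tau_2$ on $\Theta_0$. Two valued extensions of $(k,\nu)$ embed over $k$ in a common one, which we take to be algebraically closed. Over this field $N_1=(\tau_1/\tau_2)\cdot N_2$, and $\tau_1/\tau_2$ maps $\Theta_0$ to the units of the valuation ring. These units form a divisible group, so the restriction of $\tau_1/\tau_2$ to $\Theta_0$ extends to a twist by units. By (M3), this twist also carries $N_2$ to $N_1$.
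\end{proof}

We now turn to projective varieties. Let $S=K[x_0,\dots,x_n]$. A graded submodule of a graded free $S$-module defines a matroid on the monomials of each degree.

\begin{cor}\label{cor:projective}
Let $I\subseteq S$ be a homogeneous prime ideal.
\begin{enumerate}
\item A homogeneous ideal $I'\subseteq S$ with the same matroids as $I$ is obtained from $I$ by an automorphism of $K$ and a rescaling of the variables. In particular, $I$ and $I'$ have the same graded Betti numbers and define isomorphic abstract schemes.
\item Suppose that $I$ contains no variable and is not generated by binomials. Let $Q=\bigoplus_jS(-d_j)/N$ be a graded torsion-free $S/I$-module whose generators are nonzero and whose presentation does not split along a partition of the generators. If $Q'=\bigoplus_jS(-d_j)/N'$ has the same matroids, then $N'$ is obtained from $N$ by an automorphism of $K$ and a twist. In particular, $Q$ and $Q'$ have the same graded Betti numbers, and
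\[
h^i\big(\mathbb{P}^n,\widetilde{Q}(d)\big)=h^i\big(\mathbb{P}^n,\widetilde{Q'}(d)\big)\qquad\text{for all }i\text{ and }d.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(2) Multiplication by each variable is injective on $Q$. This says that it preserves the rank of every finite set of monomials, so the same holds for $Q'$. Thus $N$ and $N'$ are recovered from their extensions to the Laurent polynomial ring, and these extensions have the same matroid. The extension of $Q$ is an indecomposable labelled module on the part of the affine cone $V(I)$ inside the torus. That variety is not toric, because $I$ is not generated by binomials. Now apply Theorem \ref{thm:reconstruct}.

(1) The two ideals contain the same variables, and we may discard these. If $I$ is not generated by binomials, apply (2) to $Q=S/I$. Otherwise, pass to the Laurent polynomial ring as above. Both ideals are spanned by their circuits, which are binomials. So they are generated by the elements $\gamma-\chi(\gamma)$ and $\gamma-\chi'(\gamma)$ respectively, where $\chi$ and $\chi'$ are characters of the same group of monomials. An extension of $\chi/\chi'$ to all monomials gives the required rescaling.
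\end{proof}

Every nonzero vector bundle $\mathcal{E}$ on a projective variety $X$ as in (2) comes from such a module $Q$. Take $Q=\bigoplus_{d\geq d_0}H^0(X,\mathcal{E}(d))$ with $d_0$ large, and use as generators a basis $e_1,\dots,e_s$ of its lowest piece together with the sums $e_1+e_j$ for $j\geq2$.

\begin{myeg}
Let $K=\mathbb{C}$ and $I=(1+x+y)$. The matroid $M(I)$ records the linear dependences among the functions $x^a(1+x)^b$. It is connected, and $k=\Q$. So every finite matroid representable over $\Q$ is one of its minors. By Ostrowski's theorem, the tropical ideals with this underlying matroid are the translates of the tropicalizations of the line for the trivial valuation and for the positive multiples of the $p$-adic valuations.

For $I=(1+x+y+\lambda xy)$ with $\lambda\neq0,1$, we have $k=\Q(\lambda)$. This follows from Corollary \ref{cor:minors}, since the ratio of coefficients $c_1c_{xy}/(c_xc_y)=\lambda$ is unchanged by twists. Hence $\lambda$ and $\lambda'$ give the same matroid if and only if an automorphism of $\mathbb{C}$ carries one to the other.
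\end{myeg}

We end with three examples which mark the limits of our results.

\begin{myeg}
Theorem \ref{thm:lift}(1) fails on every toric $X$. In this case $A$ has a basis of monomials, and every monomial is a multiple of a basis element. Let $E=A\otimes_KK^4$, labelled by eight general vectors of $K^4$. This is an indecomposable labelled module. Up to parallel elements, $M(N)$ is a direct sum of copies of $U_{4,8}$, and every valuated matroid on $U_{4,8}$ defines a tropical module with underlying matroid $M(N)$.

Following \cite{Spe}, give each four-element set the weight equal to its rank in the V\'amos matroid. The bases of maximal weight then form the V\'amos matroid. A lift would represent this matroid over the residue field, which is impossible. So lifting holds for all indecomposable labelled modules on $X$ if and only if $X$ is not toric.
\end{myeg}

\begin{myeg}
Irreducibility cannot be dropped from Theorem \ref{thm:reconstruct}. If $\lambda\in K^\times$ is not a root of unity, then the ideal of the two points $\{1,\lambda\}\subseteq K^\times$ has the uniform matroid of rank two on $\Gamma=\Z$, whatever the value of $\lambda$.
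\end{myeg}

\begin{myeg}
The hypothesis on the underlying matroid in Theorem \ref{thm:lift} does not follow from realizability of the base. Let $I$ be the ideal of $X$, and give $K$ the trivial valuation. Let $D$ be a noncommutative division algebra over $K$, and let $p_1,\dots,p_9\in D^3$ be a configuration which violates Pappus's theorem. The $D$-linear dependences among the vectors $\gamma\otimes p_j\in A\otimes_KD^3$ form a $\Gamma$-invariant matroid, whose restriction to each $\Gamma e_j$ is $M(I)$. With the trivial valuation, it defines a tropical module which contains $\trop(I)e_j$ for all $j$, and so presents a sheaf on the tropicalization of $X$. It has no lift over any field, because its restriction to $e_1,\dots,e_9$ has none.
\end{myeg}

\end{document}
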